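\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sn}{\mathsf n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Singular Gelfand-Tsetlin modules of $\gl(n)$ by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futorny, Grantcharov and Ramirez attached to each $1$-singular tableau a
$\gl(n)$-module with a basis of ordinary and derivative tableaux, and used it
to study the irreducible $1$-singular Gelfand-Tsetlin modules. We give short
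proofs of their main results, starting from the generic Gelfand-Tsetlin
formulas. The module exists because, in a suitable basis, the matrix entries of
the generic action are even functions with at most a simple pole. Every
irreducible $1$-singular module is a subquotient of such a module, by an
averaging argument and Krull's intersection theorem. Neither step involves a
computation with the Gelfand-Tsetlin coefficients, and the theory of Galois
orders is not needed.
\end{abstract}

\maketitle

\section{Introduction}

The formulas of Gelfand and Tsetlin \cite{GT} describe the action of $\gl(n)$
on its irreducible finite-dimensional modules by rational functions of the
entries of a tableau. They also define infinite-dimensional modules, provided
that no two entries of a row, other than the top one, differ by an integer
\cite{DFO}. The first case in which the denominators vanish is the $1$-singular
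one, where there is exactly one such pair of entries. It was treated by Futorny,
Grantcharov and Ramirez \cite{FGR1}, who introduced derivative tableaux and
built from them a module $V(T(\bar v))$ for each $1$-singular $\bar v$.

The main results of \cite{FGR1} have two components. We prove both, in the
following form.

(1) The derivative tableaux formulas define a $\gl(n)$-module structure on
$V(T(\bar v))$ (Theorem \ref{thm-main}). The Gelfand-Tsetlin subalgebra $\Gamma$
acts explicitly, with multiplicities at most $2$ (Theorem \ref{thm-gamma}). The
module has finite length, and it is irreducible if no two entries in adjacent
rows of $\bar v$ differ by an integer (Theorem \ref{thm-irr}).

(2) Every irreducible $1$-singular Gelfand-Tsetlin module is a subquotient of
some $V(T(\bar v))$ (Theorem \ref{thm-sub}). In particular, a $1$-singular
character occurs in at most two irreducible modules, with multiplicity at most
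$2$ (Corollary \ref{cor-count}). One case of the first assertion was left as a
conjecture in \cite{FGR1} and settled in \cite{FGR3}; our proof includes it.

In \cite{FGR1} the module structure is obtained by checking the commutation
relations. Two shorter constructions are known, and ours is indebted to both.
Zadunaisky \cite{Za} realized $V(T(\bar v))$ as the fiber of a lattice in a
module with rational coefficients. He proved that the lattice is stable by
expanding the action of each Chevalley generator on it, and identified the fiber
by reducing the resulting formulas. Vishnyakova \cite{Vi} showed by induction
that products of invariant difference operators with simple poles again have
simple poles, and let the ring of these operators act on a space of
distributions. Her argument, like that of \cite[Proposition 1]{EMV}, uses the
fact that a function invariant under a reflection cannot have a simple pole
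along its mirror. Modules with arbitrary singularities are constructed by means
of divided differences in \cite{RZ} and \cite{EMV}.

We use Zadunaisky's lattice and the same fact about poles. The simplification is
to observe that his basis is fixed by the reflection, and to apply that fact to
the matrix entries of a single element of $\gl(n)$ in this basis. Stability then
takes a few lines, with no expansions, products of operators or distributions.
The formulas of \cite{FGR1} follow for all matrix units and for $\Gamma$ at once.

The saving is larger for (2). The proof in \cite{FGR1} rests on the freeness of
$U(\gl(n))$ over $\Gamma$ \cite{Ov} and on the theory of Galois orders
\cite{FO1,FO2}, and the remaining case is handled in \cite{FGR3} with the
Drinfeld generators of the Yangian. Webster \cite{We} obtains bounds for
arbitrary characters from completions of flag orders. We instead embed a given
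irreducible module in a quotient of the lattice, and finish with Krull's
intersection theorem. A related tool, the Artin-Rees lemma, appears in
\cite{FO2}, but we have not seen this direct argument in the literature.

Section 3 recalls the generic modules and their symmetries. The module
$V(T(\bar v))$ is constructed in Section 4, and the action of $\Gamma$ is read
off in Section 5. Section 6 treats finite length and irreducibility. Section 7
proves (2). No result on singular Gelfand-Tsetlin modules is assumed.

\section{Conventions and notation}

We work over $\C$, fix $n\geq 2$, and put $U=U(\gl(n))$. The matrix units are
$E_{rs}$, and we write $E_r^+=E_{r,r+1}$ and $E_r^-=E_{r+1,r}$.

A point $w\in\C^{n(n+1)/2}$ has entries $w_{rs}$, $1\leq s\leq r\leq n$, and
$(w_{r1},\ldots,w_{rr})$ is its $r$th row. Row $0$ is empty. The standard basis
vectors are $\delta^{rs}$, and $\cM$ is the additive group generated by those
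with $r\leq n-1$. The group $G=S_n\times\cdots\times S_1$ permutes the entries
within each row.

The letter $v=(v_{rs})$ always denotes an array of indeterminates. We set
$\Lambda=\C[v]$ and $K=\C(v)$, with $G$ acting by
$(\sigma f)(v)=f(\sigma^{-1}v)$.

\section{Gelfand-Tsetlin modules}

\subsection{Definitions}
The \emph{Gelfand-Tsetlin subalgebra} $\Gamma\subset U$ is generated by the
centers of $U(\gl(1))\subset\cdots\subset U(\gl(n))$. By \cite{Zh} there is an
isomorphism $c\mapsto\gamma_c$ from $\Gamma$ onto $\Lambda^G$, which sends
$\sum_{p_1,\ldots,p_s\leq r}E_{p_1p_2}E_{p_2p_3}\cdots E_{p_sp_1}$ to
\[
\sum_{p=1}^r (v_{rp}+r-1)^s\prod_{q\neq p}\Bigl(1-\frac{1}{v_{rp}-v_{rq}}\Bigr).
\]
Thus the maximal ideals (or \emph{characters}) of $\Gamma$ are the ideals
$\sn_w=\{c\mid\gamma_c(w)=0\}$, and $\sn_w=\sn_{w'}$ if and only if $w'\in Gw$.

For a $U$-module $M$, let $M(\sn)$ be the space of vectors killed by a power of
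$\sn$. Its dimension is the \emph{multiplicity} of $\sn$. A finitely generated
module with $M=\bigoplus_{\sn}M(\sn)$ is a \emph{Gelfand-Tsetlin module}.

Consider the pairs of entries of $w$ that lie in the same row $r\leq n-1$ and
differ by an integer. We call $w$ and $\sn_w$ \emph{generic} if there is no such
pair, and \emph{$1$-singular} if there is exactly one. A Gelfand-Tsetlin module
$M$ is \emph{$1$-singular} if $M(\sn)\neq0$ for some $1$-singular $\sn$.

\subsection{Generic modules}
For $1\leq s\leq r\leq n-1$ put
\[
e^+_{rs}(w)=-\frac{\prod_{p=1}^{r+1}(w_{rs}-w_{r+1,p})}{\prod_{p\neq s}(w_{rs}-w_{rp})},
\qquad
e^-_{rs}(w)=\frac{\prod_{p=1}^{r-1}(w_{rs}-w_{r-1,p})}{\prod_{p\neq s}(w_{rs}-w_{rp})}.
\]
The following classical theorem is our starting point, as it is for
\cite{FGR1}.

\begin{theorem}[\cite{DFO}, Section 2.3]\label{thm-generic}
If $w$ is generic, the space with basis $T(w+z)$, $z\in\cM$, is a $U$-module in
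which
\begin{align*}
E_r^\pm T(w+z)&=\sum_{s=1}^r e^\pm_{rs}(w+z)\,T(w+z\pm\delta^{rs}),\\
c\,T(w+z)&=\gamma_c(w+z)\,T(w+z)\qquad(c\in\Gamma).
\end{align*}
\end{theorem}

Here $E_{rr}\in\Gamma$, with
$\gamma_{E_{rr}}=r-1+\sum_s v_{rs}-\sum_s v_{r-1,s}$.

\subsection{The module with rational coefficients}
A rational function that vanishes at all generic points is zero. Hence the
formulas of Theorem \ref{thm-generic}, with $v$ in place of $w$, define a
$K$-linear action of $U$ on
\[
\cV=\bigoplus_{z\in\cM}K\,T_z,\qquad T_z=T(v+z).
\]
This is the big module of \cite{Za,RZ}. For $\sigma\in G$ and $y\in\cM$ define
$\C$-linear maps of $\cV$ by
\[
\sigma(fT_z)=(\sigma f)\,T_{\sigma z},\qquad \rho_y(fT_z)=f(v+y)\,T_{z+y}.
\]
\emph{These maps commute with $U$.} Indeed, $\sigma$ only permutes the summands
in the Gelfand-Tsetlin formulas, and the coefficients depend on $v$ and $z$ only
through $v+z$.

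\section{Derivative tableaux}

\subsection{The space $V(T(\bar v))$}
\emph{For the rest of the paper we fix $1\leq i<j\leq k\leq n-1$ and a
$1$-singular $\bar v$ with $\bar v_{ki}=\bar v_{kj}$.} Its top row is arbitrary.
Every $1$-singular point has the form $\bar v+z$, $z\in\cM$, for some such data.
Let $\tau\in G$ interchange the positions $(k,i)$ and $(k,j)$, and put
\[
t=v_{ki}-v_{kj},\qquad d(z)=z_{ki}-z_{kj}.
\]

The space $V=V(T(\bar v))$ of \cite{FGR1} is spanned by the tableaux
$\bar T_z=T(\bar v+z)$ and the \emph{derivative tableaux}
$D_z=\cD T(\bar v+z)$, $z\in\cM$, subject to $\bar T_{\tau z}=\bar T_z$ and
$D_{\tau z}=-D_z$. It has the basis
\[
B_z=\bar T_z\quad(d(z)\leq0),\qquad B_z=D_z\quad(d(z)>0).
\]
Let $R\subset K$ be the local ring of functions regular at $\bar v$, let $\fm$
be its maximal ideal, and let $L=\bigoplus_z RT_z\subset\cV$. Define a
$\C$-linear map $\cD:L\to V$ by
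\[
\cD(fT_z)=(\partial f)\,\bar T_z+f(\bar v)\,D_z,\qquad
\partial f=\frac12\Bigl(\frac{\partial f}{\partial v_{ki}}
-\frac{\partial f}{\partial v_{kj}}\Bigr)(\bar v).
\]
Since $\partial(\tau f)=-\partial f$ and $\partial t=1$, for $F\in L$ and
$f\in R$ we have
\begin{equation}\label{eq-D}
\cD(\tau F)=-\cD(F),\qquad \cD(tfT_z)=f(\bar v)\,\bar T_z.
\end{equation}

\begin{lemma}\label{lem-pole}
Let $g\in\gl(n)$. Then $gT_z\in t^{-1}L$ for all $z$, and $gT_z\in L$ if
$d(z)\neq0$.
\end{lemma}

\begin{proof}
The operators $E_{rr}$, and the $E_r^\pm$ with $r\neq k$, preserve $L$ and do
not change $d(z)$. Each denominator in $E_k^\pm T_z$ is a unit of $R$ or a unit
times $t+d(z)$. Every other matrix unit is an iterated commutator of distinct
$E_r^+$ or of distinct $E_r^-$, so $E_k^\pm$ occurs at most once in each of its
monomials.
\end{proof}

\subsection{The module structure}
Following \cite{Za}, put
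\[
S_z=\frac{T_z+T_{\tau z}}{2},\qquad A_z=\frac{T_z-T_{\tau z}}{2t},
\]
and let $\cL$ be the $R$-span of these vectors. The $S_z$ with $d(z)\leq0$ and
the $A_z$ with $d(z)>0$ form a basis of $\cL$ over $R$ and of $\cV$ over $K$.
Since $T_z=S_z+tA_z$, we have $L\subset\cL\subset t^{-1}L$.

\begin{proposition}\label{prop-stable}
The lattice $\cL$ is a $U$-submodule of $\cV$.
\end{proposition}

\begin{proof}
Let $g\in\gl(n)$ and let $b$ be a vector of the above basis. By Lemma
\ref{lem-pole}, $gb\in t^{-1}L\subset t^{-1}\cL$, so each coordinate of $gb$ in
this basis has the form $h/t$ with $h\in R$. All the basis vectors are fixed by
$\tau$, and $g$ commutes with $\tau$. Hence $h/t$ is fixed by $\tau$, that is,
$\tau h=-h$. As $\tau$ acts trivially on $R/tR$, this forces $h\in tR$.
\end{proof}

\begin{theorem}\label{thm-main}
The space $V(T(\bar v))$ is a $\gl(n)$-module, with $g\in\gl(n)$ acting by
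\begin{align}
g\,\bar T_z&=\cD\bigl(t\,gT_z\bigr),\label{eq-T}\\
g\,D_z&=\cD\bigl(gT_z\bigr)\qquad(\tau z\neq z).\label{eq-DT}
\end{align}
Both formulas also hold for $g\in\Gamma$. As a module, $V\simeq\cL/\fm\cL$.
\end{theorem}

\begin{proof}
Define $\pi:\cL\to V$ by $\pi(F)=\cD(tF)$. For $f\in R$ we have
\[
\pi(fS_z)=f(\bar v)\,\bar T_z,\qquad
\pi(fA_z)=\tfrac12\cD(fT_z-fT_{\tau z})=f(\bar v)\,D_z.
\]
So $\pi$ is onto and has kernel $\fm\cL$. This kernel is a $U$-submodule, by
Proposition \ref{prop-stable} and because $U$ acts $R$-linearly. Give $V$ the
quotient module structure. Then \eqref{eq-T} follows from
$\bar T_z=\pi(T_z)$. If $g\in\Gamma$, or if $g\in\gl(n)$ and $\tau z\neq z$,
then $gT_z\in L$, and \eqref{eq-D} gives
\[
gD_z=\pi(gA_z)=\tfrac12\cD\bigl(gT_z-\tau(gT_z)\bigr)=\cD(gT_z).\qedhere
\]
\end{proof}

For $g=E_{rs}$, formulas \eqref{eq-T} and \eqref{eq-DT} are the ones that define
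the action in \cite[Section 4]{FGR1}. There the top row is specialized from the
start; here this happens when $\cD$ is applied.

\section{Action of the Gelfand-Tsetlin subalgebra}

Put $V_z=\C\bar T_z+\C D_z=V_{\tau z}$. This space has dimension $1$ if
$d(z)=0$ and dimension $2$ otherwise, and $V=\bigoplus_{d(z)\geq0}V_z$.

\begin{theorem}\label{thm-gamma}
For $c\in\Gamma$ and $z\in\cM$,
\[
c\,\bar T_z=\gamma_c(\bar v+z)\,\bar T_z,\qquad
c\,D_z=\gamma_c(\bar v+z)\,D_z+\partial\bigl(\gamma_c(v+z)\bigr)\,\bar T_z.
\]
Moreover $V(\sn_{\bar v+z})=V_z$, and the only $\Gamma$-submodules of $V_z$ are
$0$, $\C\bar T_z$ and $V_z$.
\end{theorem}

\begin{proof}
The formulas are \eqref{eq-T} and \eqref{eq-DT} with
$cT_z=\gamma_c(v+z)T_z$; for $\tau z=z$ both sides of the second one are zero. A
permutation of the entries of a row that carries $\bar v+z$ to $\bar v+y$ must
preserve their classes modulo $\Z$. Therefore
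\begin{equation}\label{eq-sep}
\sn_{\bar v+y}=\sn_{\bar v+z}\iff y\in\{z,\tau z\},
\end{equation}
and so $V(\sn_{\bar v+z})=V_z$. Finally, for $\gamma_c=\sum_s v_{ks}^2$ we get
$\partial(\gamma_c(v+z))=d(z)$, so this $c$ acts on $V_z$ by a single Jordan
block.
\end{proof}

\begin{corollary}\label{cor-sub}
Every submodule $W\subset V$ is the sum of the spaces $W\cap V_z$, and is
spanned by the vectors $B_z$ that it contains. If $B_z\in W$, then
$\bar T_z\in W$.
\end{corollary}

\begin{proof}
A submodule is the sum of its generalized eigenspaces for $\Gamma$. Now apply
the last assertion of Theorem \ref{thm-gamma}.
\end{proof}

\section{Finite length and irreducibility}

\begin{lemma}\label{lem-step}
Let $y=z\pm\delta^{rs}$ with $r\leq n-1$. If the number $(\bar v+z)_{rs}$ does
not occur in row $r\pm1$ of $\bar v+z$, then $B_y\in UB_z$.
\end{lemma}

\begin{proof}
Put $W=UB_z$, $E=E_r^\pm$ and $a=e^\pm_{rs}(v+z)$. By hypothesis the numerator
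of $a$ is a unit of $R$. By Corollary \ref{cor-sub}, $W$ contains $\bar T_z$ and
the $V_y$-component of each of its elements. The $V_y$-components of
$E\bar T_z$ and $ED_z$ come from the terms of $ET_z$ indexed by $y$ and
$\tau y$. The only such term is $aT_y$, except when $r=k$, $s\in\{i,j\}$ and
$d(z)=0$.

In the exceptional case $ta$ is a unit of $R$, and the two terms are $aT_y$ and
$\tau(aT_y)$. By \eqref{eq-D} the $V_y$-component of $E\bar T_z$ is
$2\cD(taT_y)$. It has a nonzero coefficient at $D_y\neq0$, so $V_y\subset W$ by
Theorem \ref{thm-gamma}.

In all other cases $a$ is a unit of $R$, and the $V_y$-component of $E\bar T_z$
is $a(\bar v)\bar T_y$. This suffices if $d(y)\leq0$. If $d(y)>0$, then
$d(z)>0$, since $d(z)=0$ would put us in the exceptional case. So $D_z\in W$,
and the $V_y$-component of $ED_z$ is $(\partial a)\bar T_y+a(\bar v)D_y$. Hence
$D_y\in W$.
\end{proof}

For part (ii) below we group the tableaux by inequalities between their entries,
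as is done for generic modules in \cite{FGR2}.

\begin{theorem}\label{thm-irr}
\begin{itemize}
\item[(i)] If $\bar v_{rs}-\bar v_{r-1,p}\notin\Z$ for all $2\leq r\leq n$ and
all $s,p$, then $V$ is irreducible.
\item[(ii)] In general $V$ has finitely many submodules. In particular, it is a
$1$-singular Gelfand-Tsetlin module of finite length.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Lemma \ref{lem-step} applies to every step, so each $B_z$ generates $V$.
Every nonzero submodule contains some $B_z$.

(ii) Each $z$ defines a total order on the positions $(r,s)$, namely the
lexicographic order of the triples
\[
\kappa_z(r,s)=\bigl(\operatorname{Re}(\bar v+z)_{rs},\,r,\,s\bigr).
\]
There are finitely many orders, and every submodule is a sum of modules $UB_z$.
So it is enough to show that $UB_z=UB_y$ when $z$ and $y$ define the same order.

Suppose first that $y=z+\delta^{rs}$. An equality
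$(\bar v+z)_{rs}=(\bar v+z)_{r+1,p}$ or $(\bar v+y)_{rs}=(\bar v+y)_{r-1,p}$
would make $z$ and $y$ order the two positions involved differently. Hence Lemma
\ref{lem-step} applies in both directions.

In general, let $\alpha$ be the greatest position at which $z$ and $y$ differ,
say $z_\alpha<y_\alpha$, and put $z'=z+\delta^\alpha\in\cM$. For every position
$\beta$ greater than $\alpha$ we have
$\kappa_{z'}(\beta)=\kappa_y(\beta)>\kappa_y(\alpha)\geq\kappa_{z'}(\alpha)$.
So $z'$ defines the same order as $z$, and we conclude by induction on
$\sum_\beta|z_\beta-y_\beta|$.
\end{proof}

The condition in (i) is also necessary, by a theorem of Gomes and Ramirez
\cite{GR} that we do not reprove.

\section{Irreducible modules with a $1$-singular character}

The first lemma is known (compare \cite[Proposition 7.2]{FO1}). We deduce it
from standard facts about Verma modules.

\begin{lemma}\label{lem-faithful}
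If $u\in U$ and $uT_0=0$ in $\cV$, then $u=0$.
\end{lemma}

\begin{proof}
Applying the maps $\rho_z$ gives $u\cV=0$, so $u$ kills every generic module.
Let $\mu\in\C^n$ have no two coordinates differing by an integer. The point
$w_{rs}=\mu_s-s+1$ is generic, and $T(w)$ is a highest weight vector of weight
$\mu$. The Verma module of highest weight $\mu$ is irreducible, so it embeds in
a generic module and is killed by $u$. In a Poincar\'e-Birkhoff-Witt basis of a
Verma module, the matrix entries of $u$ are polynomials in $\mu$. Hence $u$
kills all Verma modules, and with them all irreducible finite-dimensional
modules. These separate the elements of $U$, by Harish-Chandra's theorem
\cite[Theorem 2.5.7]{Di} and complete reducibility, applied to the first factor
of $U=U(\mathfrak{sl}(n))\otimes\C[E_{11}+\cdots+E_{nn}]$.
\end{proof}

\begin{lemma}\label{lem-krull}
Let $Q\subset\cL$ be stable under $U$ and $R$, and let $X=\cL/Q$. Then
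$\bigcap_{p\geq0}\fm^pX=0$.
\end{lemma}

\begin{proof}
We have $\cL=\bigoplus_{d(z)\geq0}\cL_z$, where $\cL_z=RS_z+RA_z$. Take finitely
many of these summands. By \eqref{eq-sep} there is $c\in\Gamma$ for which the
corresponding numbers $\gamma_c(\bar v+z)$ are distinct. The polynomials
\[
P_z(\xi)=\bigl(\xi-\gamma_c(v+z)\bigr)\bigl(\xi-\gamma_c(v+\tau z)\bigr)\in R[\xi]
\]
are then pairwise comaximal, since a root of one differs from a root of another
by a unit of $R$. Also $P_z(c)\cL_z=0$. By the Chinese remainder theorem, the
projections of the finite sum onto its summands are polynomials in $c$ over $R$.
Hence $Q=\bigoplus(Q\cap\cL_z)$, and $X$ is a direct sum of finitely generated
$R$-modules. For a finitely generated module $N$ over a Noetherian local ring,
$\bigcap_p\fm^pN=0$ by Krull's intersection theorem \cite[Corollary 10.19]{AM}.
\end{proof}

\begin{theorem}\label{thm-sub}
Let $w=\bar v+z$ with $z\in\cM$. Every irreducible $U$-module $M$ with
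$M(\sn_w)\neq0$ is a subquotient of $V(T(\bar v))$.
\end{theorem}

\begin{proof}
Choose $0\neq x\in M$ with $\sn_wx=0$, and let $I\subset U$ be the annihilator
of $x$. Let $Q$ be the $R$-span of $IT_z$. It is a $U$-submodule of $\cL$.

We claim that $T_z\notin Q$. Otherwise, clearing denominators and applying
$\rho_{-z}$, we obtain a relation
\[
fT_0=\sum_\ell f_\ell\,u_\ell T_0,\qquad
u_\ell\in I,\quad f,f_\ell\in\Lambda,\quad f(w)\neq0.
\]
After multiplying it by a polynomial, we may assume that $f(w)=1$ and that $f$
vanishes at the other points of $Gw$. The group $G$ fixes $T_0$ and every
$u_\ell T_0$. So summing the relation over $G$ replaces $f$ and $f_\ell$ by
invariant polynomials $\gamma_c$ and $\gamma_{c_\ell}$, where
$c,c_\ell\in\Gamma$ and $\gamma_c(w)$ is the order of the stabilizer of $w$. The
new relation reads $cT_0=\sum_\ell u_\ell c_\ell T_0$. By Lemma
\ref{lem-faithful}, $c=\sum_\ell u_\ell c_\ell$. Applying this identity to $x$
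gives
\[
0\neq\gamma_c(w)\,x=\sum_\ell\gamma_{c_\ell}(w)\,u_\ell x=0,
\]
which proves the claim.

Consequently $ux\mapsto uT_z+Q$ is a nonzero homomorphism from $M$ to $X=\cL/Q$,
and hence an embedding. By Lemma \ref{lem-krull} there is a largest $p$ with
$M\subset\fm^pX$. Being irreducible, $M$ embeds in $\fm^pX/\fm^{p+1}X$. This
module is a quotient of $(\fm^p/\fm^{p+1})\otimes_{\C}(\cL/\fm\cL)$, which is a
direct sum of finitely many copies of $V$. An irreducible subquotient of such a
sum is a subquotient of $V$.
\end{proof}

\begin{corollary}\label{cor-count}
Let $w=\bar v+z$ with $z\in\cM$, and consider, up to isomorphism, the
irreducible modules $M$ with $M(\sn_w)\neq0$.
\begin{itemize}
\item[(i)] There are one or two of them, and $\sum_M\dim M(\sn_w)\leq2$.
\item[(ii)] If $w_{ki}=w_{kj}$, there is exactly one, and $\dim M(\sn_w)=1$.
\item[(iii)] If $w_{rs}-w_{r-1,p}\notin\Z$ for all $r,s,p$, the only one is
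$V(T(\bar v))$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm-sub} each such $M$ is a composition factor of $V$. The
multiplicities of $\sn_w$ in the composition factors add up to $\dim V_z$, which
is $1$ if $w_{ki}=w_{kj}$ and $2$ otherwise. This gives (i) and (ii), and (iii)
follows from Theorem \ref{thm-irr}(i).
\end{proof}

\end{document}
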